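\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Shot noise and counting statistics of spin current from a Kondo dot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the spin field effect transistor, a quantum dot driven by a rotating
magnetic field, in a strongly correlated regime: the two-lead Kondo model at
its Toulouse point. The joint counting statistics of the two spin currents and
the charge current is obtained in closed form for any driving frequency and
amplitude, Zeeman field, temperature and bias. For noninteracting electrons the
spin cross correlation cannot exceed one quarter of the charge noise. The Kondo
dot breaks this bound. At the two-channel critical point the charge noise
vanishes while the two spin currents are perfectly correlated, and a fast drive
gives the cumulants of a Poisson process that delivers $\hbar/2$ to each lead
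per absorbed photon.
\end{abstract}
\maketitle

Current fluctuations reveal the size of the elementary transfers in a conductor
and the correlations between them~\cite{review,buttiker}. This remains true
when only spin is transported. Wang, Wang and Guo~\cite{wwg} computed the auto-
and cross correlations of the spin current in a spin field effect transistor
(SFET), where a rotating field pumps spin from a quantum dot into two
leads~\cite{sfet}. Their solution is exact at any frequency, but it neglects the
electron-electron interaction, to which spin noise is known to be
sensitive~\cite{sauret,moca}. Dong, Cui and Lei~\cite{dong} included Coulomb
blockade through rate equations, which omit cotunneling and hence the Kondo
effect. In the Kondo regime the mean pumped current has been treated
approximately~\cite{zhang}. Pumping noise and its statistics have also been
studied for classical magnets~\cite{magnet}. Exact nonequilibrium results for a
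Kondo dot are available at the Toulouse point~\cite{ek,sh}. They include spin
counting statistics under a bias~\cite{sgk} and adiabatic pumping~\cite{silva}.
In these works, however, the field lies along the anisotropy axis. Such a field
conserves the total spin and cannot drive an SFET.

In this paper we show that the Toulouse model stays quadratic in a field of
arbitrary direction and time dependence, and we use this to solve the
interacting SFET. The main result, Eq.~(\ref{main}), gives all zero-frequency
cumulants of the spin and charge currents, with no expansion in the drive or in
the spin-flip couplings. To our knowledge it is the first exact solution for the
noise of an interacting SFET at arbitrary frequency. Its behavior is controlled
by the determinant $\Delta$ of the spin-flip exchange matrix. When $\Delta=0$,
the correlators take the form found in Ref.~\cite{wwg}, with a different line
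shape. When $\Delta\ne0$, a two-photon process correlates the leads even if no
electron can pass between them. We determine the sign of this correlation over
wide ranges of the Zeeman field and obtain its scaling form near the two-channel
critical point.

We consider a singly occupied dot, with spin-$1/2$ operator $\vec\tau$, coupled
to leads $\alpha=L,R$ ($\hbar=e=k_B=v_F=1$):
\begin{align}
H={}&H_0+H_z+B\tau^z+\gamma\,(e^{-i\omega t}\tau^++{\rm h.c.})\nonumber\\
&+\sum_{\alpha\beta}J_{\alpha\beta}
\big[\tau^+\psi^\dagger_{\alpha\downarrow}(0)\psi_{\beta\uparrow}(0)
+{\rm h.c.}\big],\label{H}\\
H_z={}&\pi\tau^z\sum_{\alpha\sigma}\sigma
:\!\psi^\dagger_{\alpha\sigma}(0)\psi_{\alpha\sigma}(0)\!:.\nonumber
\end{align}
Here $H_0=i\sum_{\alpha\sigma}\int dx\,
\psi^\dagger_{\alpha\sigma}\partial_x\psi_{\alpha\sigma}$ describes the unfolded
leads, and $\sigma=\pm1$ labels spin. The static field $B$ and the rotating field
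$\gamma\neq0$, with $\omega>0$, act on the dot as in Ref.~\cite{wwg}. The
spin-flip couplings $J_{\alpha\beta}$ form an arbitrary real symmetric matrix.
The longitudinal exchange $H_z$ has the Toulouse value $J_z=2\pi$ in each lead.
As in Refs.~\cite{sh,sgk}, the contact terms are defined with the bosonization
cutoff $a$, and all energies are small compared with $1/a$~\cite{scheme}. The
leads have temperature $T$ and chemical potentials $\pm V/2$.

Let $N_{\alpha\sigma}$ be the electron numbers in the leads,
$M_\alpha=(N_{\alpha\uparrow}-N_{\alpha\downarrow})/2$ the spins, and
$Q_\alpha=N_{\alpha\uparrow}+N_{\alpha\downarrow}$ the charges. Initially the
system is thermal with respect to $H_0+H_z-V(Q_L-Q_R)/2$. We measure these
numbers at times $0$ and $t$, denote the changes by $\delta$, and define
\begin{equation}
{\cal F}=\lim_{t\to\infty}\frac1t\ln\big\langle
e^{\chi_L\delta M_L+\chi_R\delta M_R+\chi\,\delta Q_L}\big\rangle
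\label{Fdef}
\end{equation}
for real counting fields. Since $Q_L+Q_R$ is conserved, ${\cal F}$ contains the
statistics of all four spin-resolved currents. The spin currents are
$I_\alpha=\partial_{\chi_\alpha}{\cal F}$, their correlators are
$S_{\alpha\beta}=\partial_{\chi_\alpha}\partial_{\chi_\beta}{\cal F}$, and the
charge noise is $S_c=\partial_\chi^2{\cal F}$, all at zero counting fields.

It is useful to know first what free electrons can do. Take any noninteracting
SFET whose static part conserves the $z$ component of spin. In the rotating
frame it is a static conductor with four reservoirs $(\alpha,\sigma)$.
B\"uttiker's theorem states that zero-frequency correlations between different
reservoirs of such a conductor are nonpositive~\cite{buttiker}. Thus the
particle-current correlators obey $S^{\sigma\sigma'}_{LR}\le0$. Because
$S_{LR}=\frac14\sum\sigma\sigma'S^{\sigma\sigma'}_{LR}$ and
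$S_c=-\sum S^{\sigma\sigma'}_{LR}$, it follows that
\begin{equation}
|S_{LR}|\le S_c/4\qquad\text{(free electrons)},\label{bound}
\end{equation}
for any number of levels and channels.

To solve Eq.~(\ref{H}) we bosonize on a ring of length $\ell$, keeping the Klein
factors~\cite{vds,vdzf}. For each species, with $q_n=2\pi n/\ell$ and
$c_n=n^{-1/2}e^{-aq_n/2}$,
\begin{align}
\psi(0)&=\frac{Fe^{-i\phi}}{\sqrt{2\pi a}},\qquad
\phi=-\sum_{n>0}c_n(b_n+b_n^\dagger),\nonumber\\
:\!\psi^\dagger\psi(0)\!:&=\frac N\ell
+\frac{i}{2\pi}\sum_{n>0}q_nc_n(b_n-b_n^\dagger),\label{bos}
\end{align}
and the kinetic energy is $\sum_nq_nb_n^\dagger b_n+\pi N^2/\ell$. The unitary
Klein factor $F$ lowers $N$ by one, and those of different species anticommute.
With $\alpha=\pm1$ for $L,R$, we make the orthogonal transformation
\begin{equation}
\phi_{\alpha\sigma}=\tfrac12(\phi_c+\sigma\phi_s+\alpha\phi_f
+\alpha\sigma\phi_{sf}),
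\end{equation}
and likewise for $b_n$ and $N$. Then $N_s=M_L+M_R$, $N_{sf}=M_L-M_R$ and
$N_f=(Q_L-Q_R)/2$. The $c$ sector decouples. Completing the squares, the $s$
sector of $H_0+H_z$ is, up to a constant,
\begin{equation}
\sum_nq_n(b_{sn}^\dagger+ic_n\tau^z)(b_{sn}-ic_n\tau^z)
+\frac\pi\ell(N_s+\tau^z)^2 .\label{square}
\end{equation}
The Emery--Kivelson transformation $H\to UHU^\dagger$, with
$U=e^{i\tau^z\phi_s}$~\cite{ek}, sends $b_{sn}\to b_{sn}+ic_n\tau^z$ and so
removes the displacement in Eq.~(\ref{square}). It leaves the numbers unchanged
and sends $\tau^+\to\tau^+e^{i\phi_s}$. The exchange operators become
\begin{equation}
\tau^+\psi^\dagger_{\alpha\downarrow}\psi_{\beta\uparrow}\to
\frac{\tau^+K_{\alpha\beta}}{2\pi a}\,
e^{\frac i2(\alpha-\beta)\phi_f-\frac i2(\alpha+\beta)\phi_{sf}},
\end{equation}
where $K_{\alpha\beta}=F^\dagger_{\alpha\downarrow}F_{\beta\uparrow}$.

The algebra of the $K$'s is simple. The pairs $(K_{LL},K_{RR})$ and
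$(K_{LR},K_{RL})$ commute, all other pairs anticommute, and
$K_{LL}K_{RR}=-K_{LR}K_{RL}$. The four shifts that they produce in
$(N_s,N_f,N_{sf})$ span a three-dimensional lattice, so there is no further
relation. Following Ref.~\cite{vdzf}, we introduce mutually anticommuting Klein
factors $F_s,F_f,F_{sf}$ and set
\begin{align}
K_{LL}&=F_sF_{sf},&K_{RR}&=F_sF_{sf}^\dagger,\nonumber\\
K_{LR}&=F_sF_f^\dagger,&K_{RL}&=-F_sF_f .
\end{align}
These operators produce the same shifts and obey the same algebra. The dot
fermion is $d=F_s^\dagger\tau^-$, with $d^\dagger d=\tau^z+\frac12$. It
anticommutes with $F_f$ and $F_{sf}$.

So far the construction is standard, and the transformed drive
$\tau^+e^{i\phi_s}$ is left over. Its scaling dimension $1/2$ is familiar from
the theory of tunneling centers~\cite{mf}. This alone does not make it a fermion
bilinear: $d$ commutes with $F_s$ and does not commute with $N_s$. Both
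difficulties are removed by using
\begin{equation}
\tilde N_s=N_s+\tau^z,\qquad \tilde F_s=-2\tau^zF_s .\label{tilde}
\end{equation}
Indeed, $\tilde F_s$ is unitary and lowers $\tilde N_s$ by one. It anticommutes
with $F_f$ and $F_{sf}$, and also with $d$ and $d^\dagger$, because $\tau^z$
anticommutes with $\tau^\pm$. The number $\tilde N_s$ commutes with $d$ and is
exactly the combination that appears in Eq.~(\ref{square}). Hence
$(\tilde N_s,\tilde F_s,b_{sn})$ define, through Eq.~(\ref{bos}), a free fermion
$\psi_s$ that anticommutes with $d$ and with the fermions $\psi_f,\psi_{sf}$
built in the same way from the other two sectors. Finally,
$\tau^+\tau^z=-\tau^+/2$ gives $\tau^+=d^\dagger\tilde F_s^\dagger$. We arrive at
\begin{align}
UHU^\dagger={}&H_0[\psi_s,\psi_f,\psi_{sf}]+Bd^\dagger d\nonumber\\
&+\Big\{d^\dagger\big[j_L\psi_{sf}+j_R\psi_{sf}^\dagger
+j_0(\psi_f^\dagger-\psi_f)\nonumber\\
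&\qquad+g\,e^{-i\omega t}\psi_s^\dagger\big]_{x=0}+{\rm h.c.}\Big\},
\label{quad}
\end{align}
up to a constant, where
\begin{equation}
j_\alpha=\frac{J_{\alpha\alpha}}{\sqrt{2\pi a}},\quad
j_0=\frac{J_{LR}}{\sqrt{2\pi a}},\quad g=\gamma\sqrt{2\pi a}.
\end{equation}
These amplitudes are held fixed as $a\to0$. For $g=0$, Eq.~(\ref{quad}) is the
Hamiltonian of Ref.~\cite{sh}. Nothing in its derivation used the form of the
drive, so $B$ and $\gamma e^{-i\omega t}$ may be replaced by arbitrary real and
complex functions of time.

The initial state maps onto free Fermi seas, with chemical potential $V$ for
$\psi_f$ and zero for the others. At fixed $N_c$, the physical states have a
fixed value of the conserved total parity of the new fermions, and the numbers
may be offset by $1/2$, which amounts to a boundary condition~\cite{vdzf}.
Neither restriction affects correlators at the contact when $\ell\to\infty$ at
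$T>0$. Results for $T=0$ are understood as limits. Moreover,
$|\delta\tilde N_s-\delta N_s|\le1$, so replacing $N_s$ by $\tilde N_s$ changes
the average in Eq.~(\ref{Fdef}) by a bounded factor and leaves ${\cal F}$
unchanged. We may therefore count the new fermions, with the fields
\begin{equation}
\lambda_s=\frac{\chi_L+\chi_R}2,\quad
\lambda_{sf}=\frac{\chi_L-\chi_R}2,\quad\lambda_f=\chi .
\end{equation}
The substitution $\psi_s\to e^{-i\omega t}\psi_s$ makes the problem static, with
chemical potentials $\mu_s=-\omega$, $\mu_f=V$ and $\mu_{sf}=0$.

We now solve the scattering problem. Let $\Phi=(d,-d^\dagger)^T$, and collect
$\psi_\nu$ and $\psi_\nu^\dagger$ in a vector $\Psi$ with six channels $\nu+$ and
$\nu-$. The Heisenberg equations of Eq.~(\ref{quad}) are
\begin{align}
i\dot\Phi&=B\sigma_z\Phi+\tfrac12W(\Psi_{\rm in}+\Psi_{\rm out}),\nonumber\\
\Psi_{\rm out}&=\Psi_{\rm in}-iW^T\Phi .
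\end{align}
In the channel order $(s+,s-,sf+,sf-,f+,f-)$,
\begin{equation}
W=\begin{pmatrix}0&g&j_L&j_R&-j_0&j_0\\ g&0&j_R&j_L&j_0&-j_0\end{pmatrix}.
\end{equation}
The scattering matrix is thus $\mathsf s(E)=1-iW^TGW$, with
\begin{align}
G^{-1}&=E-B\sigma_z+\tfrac i2WW^T\nonumber\\
&=\begin{pmatrix}E-B+i\Gamma&i\Delta\\ i\Delta&E+B+i\Gamma\end{pmatrix},
\nonumber\\
\Gamma&=\tfrac12(j_L^2+j_R^2+2j_0^2+g^2),\quad\Delta=j_Lj_R-j_0^2 .\label{G}
\end{align}
Since $\Gamma\pm\Delta\ge g^2/2>0$, both dot modes decay and the initial state
of the dot is forgotten. Two functions will recur:
\begin{align}
Y(E)&=(E+B)^2+\Gamma^2-\Delta^2>0,\nonumber\\
D(E)&=|\det G^{-1}|^2\nonumber\\
&=(E^2-B^2-\Gamma^2+\Delta^2)^2+4\Gamma^2E^2\nonumber\\
&=Y^2+4E(\Delta^2E-BY).\label{D}
\end{align}

For a static quadratic Hamiltonian with particle and hole channels, the
Levitov--Lesovik formula~\cite{ll} reads
\begin{equation}
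{\cal F}=\int_0^\infty\frac{dE}{2\pi}\ln\det
\big[1-n+ne^{-\Lambda}\mathsf s^\dagger e^{\Lambda}\mathsf s\big].\label{LL}
\end{equation}
Here $n$ and $\Lambda$ are diagonal, with $n_{\nu\pm}=f(E\mp\mu_\nu)$,
$\Lambda_{\nu\pm}=\pm\lambda_\nu$, and $f$ the Fermi function. To evaluate the
determinant, define the symmetric $2\times2$ matrices
\begin{align}
A&=Wne^{-\Lambda}W^T,\qquad C=W(1-n)e^{\Lambda}W^T,\nonumber\\
P&=E-B\sigma_z+\tfrac i2W(1-2n)W^T .\label{ACP}
\end{align}
Factoring out $\mathsf s$ on the right leaves the matrix
\[
1+i(1-n)W^TG^\dagger W+ine^{-\Lambda}W^TG^\dagger We^{\Lambda}.
\]
This is $1+iX_1X_2$, where $X_2$ is the $4\times6$ matrix formed by stacking $W$
and $We^\Lambda$. We use $\det(1+iX_1X_2)=\det(1+iX_2X_1)$ and
$\det\mathsf s=\det G/\det G^\dagger$. The determinant in Eq.~(\ref{LL}) then
equals
\[
\frac1D\det\begin{pmatrix}P&iA\\ iC&P^\dagger\end{pmatrix}
=\frac{\det P\,\det(P^\dagger+CP^{-1}A)}{D}.
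\]
For $2\times2$ matrices,
$\det(X+X')=\det X+\det X'+{\rm tr}(\hat XX')$, where $\hat X$ is the adjugate
of $X$. Therefore
\begin{multline}
{\cal F}=\int_0^\infty\frac{dE}{2\pi}\ln\Big\{\frac1D\Big[
|\det P|^2+\det A\,\det C\\
+{\rm tr}\big(\hat P^\dagger C\hat PA\big)\Big]\Big\}.\label{main}
\end{multline}
This holds for all values of $\omega$, $g$, $B$, $T$, $V$ and the three
spin-flip couplings.

As a check, the substitution $\lambda_\nu\to\mu_\nu/T-\lambda_\nu$ sends
$A\to e^{-E/T}C$ and $C\to e^{E/T}A$. All the matrices are symmetric, so
transposing under the trace shows that Eq.~(\ref{main}) is invariant. This is the
fluctuation theorem, with $\omega/T$ as the affinity for spin injection.

We now turn to the shot noise of the pure pump, $T=V=0$. The only occupied
incoming channel is $s-$, and only for $0<E<\omega$. We write
\[
\int\equiv\int_0^\omega\frac{dE}{2\pi}.
\]
The determinant in Eq.~(\ref{LL}) reduces to
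$e^{\lambda_s}\sum_k|\mathsf s_{k,s-}|^2e^{\Lambda_k}$, so that
\begin{multline}
{\cal F}=\int\ln\Big[p_0+p_Le^{\chi_L}+p_Re^{\chi_R}+p_2e^{\chi_L+\chi_R}\\
+2p_c\,e^{(\chi_L+\chi_R)/2}\cosh\chi\Big].\label{F0}
\end{multline}
The probabilities follow by applying $G$ to the second column of $W$, which
gives $g\,(E+B+i\Gamma,\,-i\Delta)^T\det G$:
\begin{align}
p_L&=g^2\big[j_L^2(E+B)^2+(j_L\Gamma-j_R\Delta)^2\big]/D,\nonumber\\
p_c&=g^2j_0^2\big[(E+B)^2+(\Gamma+\Delta)^2\big]/D,\nonumber\\
p_2&=g^4\Delta^2/D.\label{p}
\end{align}
We obtain $p_R$ by exchanging $L$ and $R$, and unitarity gives
$p_0=1-p_L-p_R-2p_c-p_2$. The terms $p_\alpha$ put one unit of spin into lead
$\alpha$. The terms $p_c$ put half a unit into each lead and move one electron
between the leads, in either direction. The term $p_2$ absorbs two photons and
gives one unit to each lead. It has no counterpart in the SFET of
Ref.~\cite{wwg}.

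Equation (\ref{F0}) is even in $\chi$. The mean charge current and the
charge-spin correlators therefore vanish, and the charge noise is
\begin{equation}
S_c=2\int p_c .\label{Sc}
\end{equation}
The mean spin sent to lead $\alpha$ per incoming mode is
$m_\alpha=p_\alpha+p_2+p_c$. Adding the terms in Eq.~(\ref{p}) gives
\begin{multline*}
Dm_L/g^2=(j_L^2+j_0^2)\big[(E+B)^2+\Gamma^2\big]\\
+\Delta^2(j_R^2+j_0^2+g^2-2\Gamma).
\end{multline*}
The last bracket equals $-(j_L^2+j_0^2)$, so
\begin{equation}
I_\alpha=\int m_\alpha,\qquad m_\alpha=g^2(j_\alpha^2+j_0^2)\,Y/D.\label{m}
\end{equation}

The spin correlators follow from the second derivatives of Eq.~(\ref{F0}). The
auto-correlation is
\begin{equation}
S_{\alpha\alpha}=\int m_\alpha(1-m_\alpha)-\frac{S_c}4,\label{auto}
\end{equation}
and the cross correlation is $S_{LR}=S_c/4+\int(p_2-m_Lm_R)$. We insert the last
line of Eq.~(\ref{D}) and the identity
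$(j_L^2+j_0^2)(j_R^2+j_0^2)=\Delta^2+j_0^2(j_L+j_R)^2$ to find
\begin{multline}
S_{LR}=\frac{S_c}4+g^4\int\frac1{D^2}\Big[4\Delta^2E(\Delta^2E-BY)\\
-j_0^2(j_L+j_R)^2Y^2\Big].\label{cross}
\end{multline}
Since $N_{\alpha\uparrow}=Q_\alpha/2+M_\alpha$, the difference $S_{LR}-S_c/4$ is
the same-spin correlator $S^{\uparrow\uparrow}_{LR}$.

Consider first $\Delta=0$, where only one combination of lead electrons can flip
the dot spin. Write $j_\alpha=\kappa r_\alpha$ and $j_0^2=\kappa^2r_Lr_R$, with
$r_L+r_R=1$. Then $m_\alpha=r_\alpha{\cal T}$, where
${\cal T}=g^2\kappa^2/[(E-B)^2+\Gamma^2]$, and
\begin{align}
S_c&=2r_Lr_R\int{\cal T},\qquad
S_{LR}=r_Lr_R\int\Big(\frac{\cal T}2-{\cal T}^2\Big),\nonumber\\
S_{LL}&=\int\Big[r_L{\cal T}(1-r_L{\cal T})-\frac{r_Lr_R}2{\cal T}\Big].
\end{align}
These are the three noise formulas of Ref.~\cite{wwg} when ${\cal T}$ is replaced
by the spin-flip probability of the noninteracting level and $r_\alpha$ by its
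branching ratios. The bound (\ref{bound}) is obeyed.

The behavior is different when $\Delta\ne0$. Take $j_0=0$ and $j_Lj_R\neq0$, so
that no electron can cross the dot, as in a two-channel Kondo
device~\cite{device}. Then $S_c=0$, and Eq.~(\ref{bound}) would force $S_{LR}=0$.
Instead,
\begin{equation}
S_{LR}=4g^4\Delta^2\int\frac{E(\Delta^2E-BY)}{D^2}.\label{j0}
\end{equation}
For $B\le0$ the integrand is positive, and $S_{LR}>0$ at every frequency and
amplitude. For $B>0$, the inequality $(E+B)^2+\Gamma^2\ge2\Gamma(E+B)$ gives
\[
\Delta^2E-BY\le(E+B)(\Delta^2-2B\Gamma),
\]
with equality for at most one $E$. Hence $S_{LR}<0$ at every frequency once
$B\ge\Delta^2/2\Gamma$. The bound (\ref{bound}) is thus violated with either
sign, and the static field selects which.

In the adiabatic limit we set $E=0$, where $D=Y_0^2$ with
$Y_0=B^2+\Gamma^2-\Delta^2$. The spin pumped into lead $\alpha$ per period is
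$m_\alpha=g^2(j_\alpha^2+j_0^2)/Y_0$. For $j_0=0$ we find $p_2=m_Lm_R$, and
Eq.~(\ref{F0}) separates:
\begin{equation}
{\cal F}=\frac\omega{2\pi}\sum_\alpha
\ln\big[1+m_\alpha(e^{\chi_\alpha}-1)\big]+O(\omega^2).
\end{equation}
This is an independent check of the mapping. At the lowest energies the field
turns the dot into a local Fermi liquid, whose two channels must scatter
elastically and separately. The correlation (\ref{j0}) is therefore a
nonadiabatic effect. It starts as $-g^4\Delta^2B\omega^2/(\pi Y_0^3)$, or as
$2g^4\Delta^4\omega^3/(3\pi Y_0^4)$ when $B=0$.

If only the left lead can flip the spin, $j_R=j_0=0$, the statistics is binomial
at each energy, with probability ${\cal T}$. For $B=0$ and $g^2=j_L^2$ we have
${\cal T}(0)=1$. One unit of spin is then pumped per period, without noise in the
adiabatic limit, as for the optimal pump of Ref.~\cite{wwg}.

Nonadiabatic effects are strongest near the two-channel critical point. Define
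\begin{align}
T_K&=\tfrac12(j_L+j_R)^2,\qquad\Gamma_g=\tfrac12g^2,\qquad\Gamma_t=2j_0^2,
\nonumber\\
T^*&=\Gamma_g+\Gamma_t+\tfrac12(j_L-j_R)^2+B^2/T_K .
\end{align}
The additive form of $T^*$ agrees with the known equilibrium crossover
scale~\cite{smf}. Let $T_K\to\infty$ with $\omega$ and each term of $T^*$ fixed.
Then $Y/T_K\to T^*$ and $D/T_K^2\to E^2+T^{*2}$, while $\Delta/T_K$ and
$j_\alpha^2/T_K$ tend to $1/2$. Consequently
\begin{equation}
(m_\alpha,\,p_2,\,p_c)\to
\frac{\Gamma_g}{E^2+T^{*2}}\,(T^*,\,\Gamma_g,\,\Gamma_t),
\end{equation}
uniformly for $0\le E\le\omega$. With $\vartheta=\arctan(\omega/T^*)$, the
integrals are
\begin{align}
I_L=I_R&=\frac{\Gamma_g\vartheta}{2\pi},\qquad
S_c=\frac{\Gamma_g\Gamma_t\vartheta}{\pi T^*},\nonumber\\
S_{LR}&=\frac{S_c}4+\frac{\Gamma_g^2}{4\pi T^*}
(\vartheta-\sin\vartheta\cos\vartheta),\nonumber\\
S_{\alpha\alpha}&=S_{LR}
+\frac{\Gamma_g(T^*-\Gamma_g-\Gamma_t)\vartheta}{2\pi T^*}.\label{scaling}
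\end{align}
Because $\vartheta>\sin\vartheta\cos\vartheta$, the bound (\ref{bound}) is
violated throughout this regime. This holds at every frequency, also in the
presence of interlead tunneling, channel asymmetry and a static field.

At the critical point itself, $T^*=\Gamma_g$, only $p_0$ and $p_2$ survive:
\begin{equation}
{\cal F}=\int\ln\frac{E^2+\Gamma_g^2e^{\chi_L+\chi_R}}{E^2+\Gamma_g^2}.
\label{crit}
\end{equation}
Here $S_c=0$ and $S_{LR}=S_{LL}=S_{RR}$, so the two spin currents are perfectly
correlated. For $\omega\ll\Gamma_g$ each lead receives one unit of spin per
period, with noise $\omega^3/(6\pi\Gamma_g^2)$. For $\Gamma_g\ll\omega\ll T_K$ we
use $\int_0^\infty dE\,\ln[(E^2+u^2)/(E^2+v^2)]=\pi(u-v)$, valid for $u,v>0$, and
obtain
\begin{equation}
{\cal F}=\frac{\Gamma_g}2\big[e^{(\chi_L+\chi_R)/2}-1\big].\label{half}
\end{equation}
These are the cumulants of a Poisson process in which photons are absorbed at the
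rate $\Gamma_g/2$ and each gives spin $1/2$ to each lead. Individual spin flips
still transfer integers. The half-integer arises because the variance of
$M_L-M_R$ does not grow in proportion to time, so that successive photons are
shared equally between the leads. The function in Eq.~(\ref{crit}) also describes
charge transfer across a barrier in a Luttinger liquid with parameter
$1/2$~\cite{sw}, and a related fractional charge has been found in charge-Kondo
noise~\cite{lcs}.

The exact results above require the Toulouse value of $J_z$; we have not solved
the isotropic Anderson dot at arbitrary frequency. Exchange anisotropy is
irrelevant at the two-channel fixed point~\cite{alpc}. We therefore expect
Eqs.~(\ref{scaling})--(\ref{half}) to apply to isotropic devices as well, with
renormalized rates. That extension rests on the usual renormalization-group
argument and is not part of the exact solution.

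In summary, the change of variables (\ref{tilde}) makes the Toulouse-point Kondo
dot solvable in a rotating field. It extends the exact theory of SFET noise from
the second cumulants of free electrons to all cumulants of a strongly correlated
pump, at any frequency, amplitude, temperature and bias. When both lead channels
take part in screening the dot, a two-photon process correlates the two spin
currents beyond the limit (\ref{bound}) that holds for every noninteracting SFET.
At the two-channel critical point this correlation is perfect and is accompanied
by no charge noise.

\end{document}
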